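\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\Bu}{\boldsymbol{u}}
\newcommand{\Bv}{\boldsymbol{v}}
\newcommand{\Bz}{\boldsymbol{z}}
\newcommand{\Be}{\boldsymbol{e}}
\newcommand{\BF}{\boldsymbol{F}}
\newcommand{\BG}{\boldsymbol{G}}
\newcommand{\BH}{\boldsymbol{H}}
\newcommand{\BU}{\boldsymbol{U}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ls}{\lesssim}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Optimal structural stability of Poiseuille flows]{Uniform $W^{2,q}$ estimates and the optimal structural stability threshold for Poiseuille flows in two-dimensional strips}
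\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the steady Navier--Stokes system near the Poiseuille flow of flux $\Phi$ in a periodic or infinite strip. For every $1<q<\infty$, the linearized problem satisfies the $W^{2,q}$ estimate with a constant independent of the flux and the period. The nonlinear problem has a locally unique solution for forces of size $c(1+\Phi)$, measured in $L^2$ or in the uniformly local space $L^q_{\rm ul}$, $2<q\le\infty$. Linear growth in $\Phi$ is optimal: in every periodic strip, local uniqueness fails for a bounded force of size $K\Phi$.
\end{abstract}

\keywords{Poiseuille flows, steady Navier--Stokes system, uniform structural stability, $L^q$ estimates, non-uniqueness.}
\subjclass[2020]{35Q30, 76D03, 76D05, 76E05}
\maketitle

\section{Introduction and Main Results}

This paper concerns the steady Navier--Stokes system
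\begin{equation}\label{NS}
-\Delta\Bu+\Bu\cdot\nabla\Bu+\nabla p=\BF,\qquad \dv\Bu=0
\end{equation}
in the strip $\Omega=\T_{2\pi L}\times(-1,1)$, $0<L\le\infty$. Here $L=\infty$ stands for $\R\times(-1,1)$, and for $L<\infty$ the fields $\Bu$ and $\nabla p$ are periodic. We impose
\begin{equation}\label{BC}
\Bu=0\ \text{ on }y=\pm1,\qquad \int_{-1}^1u_1(x,y)\,dy=\Phi\ge0 .
\end{equation}
When $\BF=0$, one solution is the Poiseuille flow $\BU=\frac34\Phi(1-y^2)\Be_1$.

Leray's problem asks for a steady flow in a channel with straight outlets that approaches Poiseuille flows at infinity. Amick \cite{Amick} and Ladyzhenskaya and Solonnikov \cite{LS} solved it for small flux; see also \cite{Galdi}. For large flux one has to understand how large a neighborhood of $\BU$ is free of other solutions, and how large a force the flow can withstand. Both questions lead to the linearized problem
\begin{equation}\label{lin}
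\left\{\begin{aligned}
&-\Delta\Bv+\BU\cdot\nabla\Bv+\Bv\cdot\nabla\BU+\nabla P=\BF,\qquad \dv\Bv=0,\\
&\Bv=0\ \text{ on }y=\pm1,\qquad \int_{-1}^1v_1\,dy=0 .
\end{aligned}\right.
\end{equation}
The perturbation $\Bv=\Bu-\BU$ solves \eqref{lin} with $\BF-\Bv\cdot\nabla\Bv$ in place of $\BF$.

Rabier proved that \eqref{lin} is uniquely solvable for symmetric flows of any flux \cite{R1}, and for general flows of restricted flux \cite{R2}. Estimates uniform in the flux were obtained by Sha, Wang and Xie, first for short periods \cite{SWX1} and then for $\Phi\ge\tilde C(1+L)^{63}$ \cite{SWX2}. The latter paper shows that
\[
\|\Bv\|_{H^{5/3}(\Omega)}+\Phi^{-1/4}\|\Bv\|_{H^2(\Omega)}\le C\|\BF\|_{L^2(\Omega)},
\]
and solves the nonlinear problem for $\|\BF\|_{L^2}\le\min\{1,\sqrt{L/2}\}\,\Phi^{1/32}$. Recently Galdi, Gazzola, Korobkov, Ren and Sperone \cite{GGKRS} extended an argument of McLeod \cite[Chapter 10]{HM} to prove invertibility in the infinite strip for every flux, both in $H^2$ and in its uniformly local version. Their constants, and the smallness they require of the force, depend on the flux.

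Our first result gives the flux-independent estimate in the whole range of exponents of the $L^q$ theory for the Stokes system.

\begin{theorem}\label{thm1}
Let $1<q<\infty$, $\Phi\ge0$ and $0<L\le\infty$. For every $\BF\in L^q(\Omega)$, problem \eqref{lin} has a unique solution $\Bv\in W^{2,q}(\Omega)$, and
\[
\|\Bv\|_{W^{2,q}(\Omega)}\le C_q\|\BF\|_{L^q(\Omega)},
\]
where $C_q$ depends only on $q$.
\end{theorem}

For the nonlinear problem, the exponent $\frac1{32}$ can be raised to $1$.

\begin{theorem}\label{thm2}
There are absolute constants $c_0,c_1,C>0$ with the following property. Let $\Phi\ge0$, $0<L\le\infty$ and
\[
\|\BF\|_{L^2(\Omega)}\le c_0\min\{1,\sqrt L\}\,(1+\Phi).
\]
Then \eqref{NS}--\eqref{BC} has exactly one solution such that
\begin{equation}\label{class}
\|\Bu-\BU\|_{H^2(\Omega)}+(1+\Phi)^{\frac12}\|u_2\|_{H^1(\Omega)}\le c_1\min\{1,\sqrt L\}\,(1+\Phi).
\end{equation}
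For this solution, the left-hand side of \eqref{class} is at most $C\|\BF\|_{L^2(\Omega)}$.
\end{theorem}

The same threshold holds for forces that neither decay nor are periodic. Put
\[
\|\BF\|_{L^q_{\rm ul}}=\sup_{x_0\in\R}\|\BF\|_{L^q((x_0,x_0+1)\times(-1,1))}.
\]

\begin{theorem}\label{thm3}
Let $2<q\le\infty$. There are constants $c_q,c_q',C_q>0$, depending only on $q$, such that for $\Phi\ge0$ and $\|\BF\|_{L^q_{\rm ul}}\le c_q(1+\Phi)$, problem \eqref{NS}--\eqref{BC} in $\R\times(-1,1)$ has exactly one solution with $\|\Bu-\BU\|_{\cX_q}\le c_q'(1+\Phi)$. Here $\cX_q$ is the norm \eqref{Xq}. This solution satisfies
\[
\|\Bu-\BU\|_{W^{1,\infty}}\le C_q\|\BF\|_{L^q_{\rm ul}},
\]
and it has every period that $\BF$ has.
\end{theorem}

The power of $\Phi$ in these two theorems is the largest possible.

\begin{theorem}\label{thm4}
Let $0<L<\infty$. There are constants $K$ and $\Phi_0$ such that for each $\Phi\ge\Phi_0$ there is a force with $\|\BF\|_{L^\infty(\Omega)}\le K\Phi$ for which \eqref{NS}--\eqref{BC} has two different solutions $\Bu^\pm$ satisfying
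\[
\|\Bu^\pm-\BU\|_{W^{2,\infty}(\Omega)}\le K\Phi,\qquad \|u_2^\pm\|_{H^1(\Omega)}\le1 .
\]
For a given $q>2$, one can also arrange that $\|\Bu^\pm-\BU\|_{\cX_q}\le C_qK\Phi$.
\end{theorem}

\begin{remark}
Thus Theorems \ref{thm2} and \ref{thm3} become false when their small constants are replaced by large ones. The uniqueness in these theorems is local. We do not prove that $\BU$ is the only solution for $\BF=0$. Nor do we determine the nonlinear threshold in $L^q$ for $q<2$, or prove that Theorem \ref{thm2} is optimal when $L=\infty$.
\end{remark}

The proofs start from McLeod's identity for the quotient of the stream function by $1-y^2$, as used in \cite{GGKRS}. A related quotient estimate appears in the work of Guo and Iyer \cite{GI}. A second test function turns the identity into an estimate that captures the boundary layer of thickness $(\Phi|k|)^{-1/3}$ studied in \cite{SWX1,SWX2}, without Airy functions. Theorem \ref{thm1} is then reduced to a scalar advection--diffusion equation. For the nonlinear term we use Bony's decomposition \cite{Bony} in $x$ and remove the worst interaction by an explicit corrector.

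In Theorem \ref{thm4}, the passage from a kernel of the linearization to two solutions is a classical device that goes back to Yudovich \cite{Y}. The idea of making a neutral wave steady by subtracting its speed is used in \cite{GGKRS} for moving walls.

Section \ref{sec2} introduces the stream function and the norms. Section \ref{sec3} contains the linear estimates and the proof of Theorem \ref{thm1}. Theorems \ref{thm2} and \ref{thm3} are proved in Section \ref{sec4}, and Theorem \ref{thm4} in Section \ref{sec5}. Appendix \ref{app} contains two elementary lemmas.

\section{Stream function formulation and the linearized problem}\label{sec2}

Throughout, $I=(-1,1)$, $w=1-y^2$, $\lambda=\frac34\Phi$ and $\Lambda=1+\lambda$. A prime denotes $\partial_y$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(I)$. The constants in $\ls$ and $\approx$ depend at most on $q$.

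\subsection{Stream function formulation}
Let $\psi=\int_{-1}^yv_1\,dy$, so that $\Bv=(\partial_y\psi,-\partial_x\psi)$. With $\curl\BF=\partial_xF_2-\partial_yF_1$, problem \eqref{lin} is equivalent to
\[
\cL\psi:=\Delta^2\psi-\lambda\partial_x(w\Delta\psi+2\psi)=\curl\BF,\qquad \psi=\psi'=0\ \text{ on }y=\pm1 .
\]
Set $\sigma=\psi/w$ and $\cK=-\Delta+\lambda w\partial_x$. Then $\sigma=0$ on $y=\pm1$, and
\begin{gather}
\cL\psi=\Delta^2(w\sigma)-\lambda\partial_x\dv(w^2\nabla\sigma)=-\cK\Delta\psi-2\lambda\partial_x\psi,\label{forms}\\
\Delta\psi(x,\pm1)=\mp4\sigma'(x,\pm1).\label{trace}
\end{gather}

\subsection{Norms at a fixed frequency}
Replacing $\partial_x$ by $ik$ gives operators $\cL_k$, $\cK_k$, $\Delta_k$ on $I$. For functions of $y$ we write $\nabla=(ik,\partial_y)$. For example, $|\nabla^2\sigma|^2=|\sigma''|^2+2k^2|\sigma'|^2+k^4|\sigma|^2$. Define
\[
b=\Lambda|k|,\qquad \delta=\big(1+|k|+b^{\frac13}\big)^{-1},\qquad \mu(y)=\big(\delta^{-2}+bw\big)^{\frac12},
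\]
so that $b\delta^3\le1$ and $|k|\le\delta^{-1}\le\mu$. We use the norms
\begin{gather*}
\|\sigma\|_E^2=\int_I w|\nabla^2\sigma|^2+(w+\delta)\mu^2|\nabla\sigma|^2\,dy,\\
\|\zeta\|_V=\|\zeta'\|+\|\mu\zeta\|,\qquad \|\psi\|_S=\|\nabla^3\psi\|+\|\mu\nabla^2\psi\| .
\end{gather*}
Let $E^*$ be the dual of $H^2\cap H^1_0(I)$ with the norm $E$, and let $V^*$ be the dual of $H_0^1(I)$ with the norm $V$. Since $\mu^2\ge b(w+\delta)$,
\begin{equation}\label{Ebasic}
\|\nabla\sigma\|\le\delta^{\frac12}\|\sigma\|_E,\qquad \|(w+\delta)\nabla\sigma\|\le b^{-\frac12}\|\sigma\|_E .
\end{equation}
Fix a smooth function $\chi_0$ with values in $[0,1]$, equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. Put $\chi=\chi_0(w/\delta)$.

\subsection{Dyadic decomposition}
For $j\ge0$ let $k_j=2^j/\Lambda$. An index $j$ on $b,\delta,\mu,E,V,S$ means that $k=k_j$. Thus $b_j=2^j$, and
\begin{equation}\label{geom}
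2^{(j-i)/3}\ls\delta_i/\delta_j\le2^{j-i}\quad(i\le j),\qquad \delta_j^{-3}\approx b_j\quad(k_j\le4).
\end{equation}
Let $Q_j$ be the Fourier multiplier in $x$ with symbol $m_0(k/k_j)$, where $m_0\in C_c^\infty(-2,2)$ is even and equals $1$ on $[-1,1]$. Put $Q_j=0$ for $j<0$, $P_j=Q_j-Q_{j-1}$ and $f^j=P_jf$.

We say that $k$ belongs to the $j$-th \emph{block} if $|k|\approx k_j$, or $|k|\ls k_0$ when $j=0$. A function lies in the block if its spectrum does. For $k$ in the block, the norms above are equivalent to those at $k_j$. For $j=0$ this follows from Poincar\'e's inequality.

Let $\cB$ be $L^p(\T_{2\pi L})$ or $L^p_{\rm ul}(\R)$, and let $\cB(X)$ be the corresponding space of functions of $x$ with values in a Banach space $X$. If $f$ has spectrum in $|k|\le\kappa$, Bernstein's inequalities give
\[
\|\partial_xf\|_{\cB(X)}\ls\kappa\|f\|_{\cB(X)},\qquad \|f\|_{L^\infty(X)}\ls(1+\kappa)^{\frac1p}\|f\|_{\cB(X)},
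\]
where the second requires $L\ge1$. If $\cB=L^2$ and $f$ has no zero mode, then $1+\kappa$ can be replaced by $\kappa$. In estimates on the $j$-th block we therefore count each $\partial_x$ as a factor $k_j$.

\begin{lemma}\label{mult}
Suppose that $m(k):X\to Y$ satisfies $k_j^n\|\partial_k^nm(k)\|\ls1$ for $n\le2$ on the $j$-th block. Then $\|m(-i\partial_x)f\|_{\cB(Y)}\ls\|f\|_{\cB(X)}$ for $f$ in that block.
\end{lemma}

\begin{proof}
Multiply $m$ by a smooth cutoff adapted to the block. Two integrations by parts show that the convolution kernel is bounded by $Ck_j(1+k_j|x|)^{-2}$.
\end{proof}

\section{Analysis on the linearized problem}\label{sec3}

\subsection{Estimates at a fixed frequency}

\begin{pro}\label{energy}
For every $k\in\R$, the operator $\cL_k:H^3\cap H^2_0(I)\to H^{-1}(I)$ is invertible, and $\sigma=\psi/w$ satisfies
\[
\|\sigma\|_E+|\sigma'(1)|+|\sigma'(-1)|\ls\|\cL_k\psi\|_{E^*}.
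\]
\end{pro}

\begin{proof}
By density and Lemma \ref{hardy}, we may assume that $\psi$ is smooth. Let $g=\cL_k\psi$.

\emph{Step 1. McLeod's identity.} By \eqref{forms}, the transport term contributes the imaginary number $i\lambda k\|w\nabla\sigma\|^2$ to $\langle g,\sigma\rangle$. We use $(w\sigma)''''=(w\sigma'')''+2(w'\sigma'')'-6\sigma''$ and integrate by parts. This gives $\operatorname{Re}\langle g,\sigma\rangle=D$, where
\[
D=\int_Iw|\nabla^2\sigma|^2\,dy+4\|\sigma'\|^2+2k^2\|\sigma\|^2+2|\sigma'(1)|^2+2|\sigma'(-1)|^2 .
\]
Put $R=b\|w\nabla\sigma\|^2$ and let $0<\epsilon\le1$. Apply \eqref{A1} with $t=|k|$ and \eqref{A2} with $t=\epsilon b^{1/3}$ to $\nabla\sigma$. If the chosen $t$ is less than $1$, use $\|\nabla\sigma\|^2\le D$ instead. We obtain
\begin{equation}\label{interp}
|k|\,\|\nabla\sigma\|^2\ls D,\qquad \delta^{-1}\|\nabla\sigma\|^2\le C_\epsilon D+4\epsilon^2R .
\end{equation}
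Since $(w+\delta)\mu^2\ls\delta^{-1}+k^2w+bw^2$, it follows that $\|\sigma\|_E^2\ls D+R$.

\emph{Step 2. The transport term.} Testing with $\chi\sigma$ yields
\[
\langle g,\chi\sigma\rangle=\langle\Delta_k\psi,\Delta_k(\chi\sigma)\rangle+i\lambda k\int_Iw^2\big(\chi|\nabla\sigma|^2+\chi'\sigma'\bar\sigma\big)\,dy .
\]
Both $|\Delta_k\psi|$ and $w|\Delta_k(\chi\sigma)|$ are bounded by $C(w|\nabla^2\sigma|+|\sigma'|+|\sigma|/w)$, and $\chi\sigma$ is supported in $\{w\ge\delta/2\}$. By Hardy's inequality, the first term on the right is $O(D+\delta^{-1}\|\nabla\sigma\|^2)$.

On $\{w\le\delta\}$ we have $|\lambda k|w^2\le\delta^{-1}$ and $|\chi'\sigma|\ls|\sigma|/w$. So the term with $\chi'$ obeys the same bound, as does $|\lambda k|\int(1-\chi)w^2|\nabla\sigma|^2$. Since $b=|\lambda k|+|k|$, we conclude that
\[
R\ls D+\delta^{-1}\|\nabla\sigma\|^2+|\langle g,\chi\sigma\rangle| .
\]
Hardy's inequality also gives $\|\chi\sigma\|_E\ls\|\sigma\|_E$. Taking $\epsilon$ small in \eqref{interp}, we find $D+R\ls\|g\|_{E^*}\|\sigma\|_E$. This proves the estimate. Finally, $\cL_k$ is an injective compact perturbation of $\partial_y^4$, so it is invertible.
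\end{proof}

Since $H^{-1}$ is dense in $E^*$, the map $g\mapsto(\sigma,\sigma'(\pm1))$ extends to $E^*$ by continuity.

\begin{lemma}\label{scalar}
For $\zeta\in H^1_0(I)$ and $\psi\in H^3\cap H^1_0(I)$,
\[
\|\zeta\|_V^2\ls|\langle\cK_k\zeta,\zeta\rangle|,\qquad \|\psi\|_S\ls\|\Delta_k\psi\|_V .
\]
\end{lemma}

\begin{proof}
We have $\langle\cK_k\zeta,\zeta\rangle=\|\nabla\zeta\|^2+i\lambda k\int w|\zeta|^2$. Also $\mu^2\ls w^{-2}+k^2+|\lambda k|w$, because $b^{2/3}\le w^{-2}+bw$. So the first inequality follows from Hardy's.

Integration by parts gives $\|\Delta_k\psi\|=\|\nabla^2\psi\|$ and $\int w|\Delta_k\psi|^2=\int w|\nabla^2\psi|^2+2k^2\|\psi\|^2$. Hence $\|\mu\nabla^2\psi\|\le\|\mu\Delta_k\psi\|$. To finish, write $\psi'''=(\Delta_k\psi)'+k^2\psi'$.
\end{proof}

\begin{lemma}\label{block}
Let $\psi=w\sigma$ and $\zeta$ lie in the $j$-th block, with $\psi=\psi'=\zeta=0$ on $y=\pm1$. Then
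\begin{gather}
\|\sigma\|_{\cB(E_j)}+\|\sigma'(\cdot,\pm1)\|_{\cB}\ls\|\cL\psi\|_{\cB(E_j^*)},\label{blockE}\\
\|\zeta\|_{\cB(V_j)}\ls\|\cK\zeta\|_{\cB(V_j^*)},\qquad \|\psi\|_{\cB(S_j)}\ls\|\Delta\psi\|_{\cB(V_j)}.\label{blockV}
\end{gather}
\end{lemma}

\begin{proof}
For $n=1,2$ and $k$ in the block, \eqref{forms} gives
\begin{align*}
k_j^n|\langle(\partial_k^n\cL_k)(w\sigma),\tau\rangle|&\ls\int_Ik_j^2|(w\sigma)'||\tau'|+k_j^4w|\sigma||\tau|+b_jw^2|\nabla\sigma||\nabla\tau|\,dy\\
&\ls\|\sigma\|_{E_j}\|\tau\|_{E_j}.
\end{align*}
Likewise $k_j^n\partial_k^n\cK_k:V_j\to V_j^*$ and $k_j^n\partial_k^n\Delta_k:S_j\to V_j$ are bounded. By the formula $\partial_kA^{-1}=-A^{-1}(\partial_kA)A^{-1}$, Proposition \ref{energy} and Lemma \ref{scalar}, the three inverses satisfy the hypothesis of Lemma \ref{mult}.
\end{proof}

\subsection{An $L^q$ estimate for the scalar operator}
A family $\{T_k\}$ of operators on $L^q(I)$ is $R$-bounded if $\|(\sum_n|T_{k_n}f_n|^2)^{1/2}\|_{L^q}\le C\|(\sum_n|f_n|^2)^{1/2}\|_{L^q}$ for all finite choices of $k_n$ and $f_n$. We use the following theorem of Weis \cite[Theorem 3.4]{Weis}. If $m$ is $C^1$ on $\R\setminus\{0\}$ and the family $\{m(k),km'(k)\}$ is $R$-bounded, then $m(-i\partial_x)$ is bounded on $L^q(\R;L^q(I))$. Its norm is controlled by $q$ and the $R$-bound.

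\begin{pro}\label{Kq}
Let $1<q<\infty$. If $\zeta\in H^1_0(\Omega)\cap W^{1,q}(\Omega)$ and $\cK\zeta=\dv\BG$ with $\BG\in L^2\cap L^q(\Omega)$, then $\|\nabla\zeta\|_{L^q(\Omega)}\ls\|\BG\|_{L^q(\Omega)}$.
\end{pro}

\begin{proof}
\emph{Step 1. A pointwise bound.} Fix $k$ and put $\varrho(y,z)=|\int_y^z\mu|$. We have
\[
|\mu^2(y)-\mu^2(z)|\le2b|y-z|\le2\delta^{-2}\varrho(y,z).
\]
So the values of $\mu^2$ between $y$ and $z$ differ by a factor at most $1+2\varrho(y,z)$. Hence, for every $\epsilon>0$,
\begin{equation}\label{kernel}
\mu(y)e^{-2\epsilon\varrho(y,z)}\le C_\epsilon\,\mu(z)\big(1+\mu(z)|y-z|\big)^{-2}=:C_\epsilon\Gamma_k(y,z).
\end{equation}

Let $\zeta\in H_0^1(I)$ solve $\cK_k\zeta=f'+\mu h$, and define $T_k(f,h)=(\zeta',\mu\zeta)$. Fix $y$ and set $e=e^{-\epsilon\varrho(y,\cdot)}$. Since $|e'|\le\epsilon\mu e$,
\[
\langle\cK_k\zeta,e^2\zeta\rangle=\langle\cK_k(e\zeta),e\zeta\rangle+O(\epsilon)\|e\zeta\|_V^2 .
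\]
For a small absolute constant $\epsilon$, Lemma \ref{scalar} gives $\|e\zeta'\|+\|e\mu\zeta\|\ls N:=\|ef\|+\|eh\|$.

Take an interval $J\subset I$ of length $1/\mu(y)$ containing $y$. On $J$ we have $\mu\approx\mu(y)$ and $e\approx1$. The functions $\mu(y)\zeta$ and $\zeta'+f$ have $L^2(J)$ norm $O(N)$. Their derivatives have norm $O(\mu(y)N)$, because $(\zeta'+f)'=(k^2+i\lambda kw)\zeta-\mu h$. So both functions are $O(\mu(y)^{1/2}N)$ at $y$. By \eqref{kernel},
\[
|T_k(f,h)(y)|^2\ls|f(y)|^2+\int_I\Gamma_k(y,z)\big(|f|^2+|h|^2\big)(z)\,dz .
\]

\emph{Step 2. The infinite strip.} For $\varphi\ge0$ we have $\int\Gamma_k(y,z)\varphi(y)\,dy\ls\mathcal M\varphi(z)$, where $\mathcal M$ is the Hardy--Littlewood maximal operator. Therefore
\[
\int_I|T_k(f,h)|^2\varphi\,dy\ls\int_I(|f|^2+|h|^2)\,\mathcal M\varphi\,dy .
\]
Let $q\ge2$. Summing such inequalities and taking the supremum over the unit ball of $L^{(q/2)'}$ shows that $\{T_k\}$ is $R$-bounded, uniformly in $\lambda$.

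The symbol $m(k)$ of $\BG\mapsto\nabla\zeta$ is obtained by composing $T_k$ with multiplications by $ik/\mu$. Since $|k\partial_k\cK_k|\le2\mu^2$, the operator $km'(k)$ is a sum of compositions of at most two copies of $T_k$ with bounded multiplications. Weis's theorem gives the result for $q\ge2$. The adjoint of $\cK$ is obtained by reflecting $x$, so the case $q<2$ follows by duality.

\emph{Step 3. Periodic strips.} Apply Step 2 to $\eta(x/r)\zeta$, with $0\ne\eta\in C_c^\infty(\R)$. The commutator is $O(\Lambda/r)(|\BG|+|\zeta|+|\nabla\zeta|)$, and it is the $y$-derivative of its primitive. Divide by $r^{1/q}$ and let $r\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
First let $\BF$ be smooth with compact spectrum, and rapidly decreasing in $x$ if $L=\infty$. Proposition \ref{energy} gives a solution $\psi=w\sigma$ of the same kind.

\emph{Step 1. The quotient and the boundary values.} Let $\rho_j$ be the weight of Lemma \ref{weight} with $\delta=\delta_j$ and $p=q$. It is unchanged if $q$ is replaced by $q'$. The lemma gives
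\[
\|\nabla\tau/\rho_j\|_{L^{q'}(I)}\ls\delta_j^{1/q'}\|\tau\|_{E_j},\qquad \|\nabla\tau\|_{L^q(I)}\ls\delta_j^{1/q}\|\tau\|_{E_j}.
\]
By the first inequality,
\begin{equation}\label{Fq}
\|P_j\curl\BF\|_{\cB(E_j^*)}\ls\delta_j^{1/q'}\|\rho_j\BF\|_{\cB(L^q)} .
\end{equation}
Let $\zeta=\Delta\psi+2\sigma$ and $h_j^\pm=\zeta^j(\cdot,\pm1)$. Using \eqref{blockE} with $\cB=L^q$, together with \eqref{trace}, we obtain
\[
\|\nabla\sigma^j\|_{L^q(\Omega)}\ls\delta_j\|\BF\|_{L^q(\Omega)},\qquad \|h_j^\pm\|_{L^q}\ls\delta_j^{1/q'}\|\rho_j\BF\|_{L^q(\Omega)} .
\]
By \eqref{geom}, $\sum_j\delta_j\ls1$ and $\sum_j\rho_j^q\ls1$. Hence
\begin{equation}\label{lower}
\|\nabla\sigma\|_{L^q(\Omega)}^q+\sum_j\delta_j^{1-q}\|h_j^\pm\|_{L^q}^q\ls\|\BF\|_{L^q(\Omega)}^q .
\end{equation}

\emph{Step 2. Lifting the boundary values.} Let $d=1\mp y$ and $\ell_j^\pm=h_j^\pm(x)\big(1-\chi_0(d/\delta_j)\big)$. Then $\cK\ell_j^\pm=\dv\BG_j^\pm$, where
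\[
\BG_j^\pm=-\nabla\ell_j^\pm+\Be_2\int_0^y\lambda w\,\partial_x\ell_j^\pm\,dy .
\]
Since $k_j\delta_j\le1$ and $\lambda k_j\delta_j^3\le1$,
\[
|\BG_j^\pm|+|\nabla\ell_j^\pm|\ls\delta_j^{-1}H_j(x)\mathbf 1_{\{d<\delta_j\}},\qquad H_j=|h_j^\pm|+k_j^{-1}|\partial_xh_j^\pm| .
\]
H\"older's inequality and \eqref{geom} give
\[
\Big(\sum_{\delta_j>d}\delta_j^{-1}H_j\Big)^q\ls d^{-\frac12}\sum_{\delta_j>d}\delta_j^{\frac12-q}H_j^q .
\]
The integral of the right-hand side over $\Omega$ is at most $C\sum_j\delta_j^{1-q}\|h_j^\pm\|_{L^q}^q$. By \eqref{lower}, the sums $\ell=\sum_{j,\pm}\ell_j^\pm$ and $\BG=\sum_{j,\pm}\BG_j^\pm$ satisfy $\|\nabla\ell\|_{L^q}+\|\BG\|_{L^q}\ls\|\BF\|_{L^q}$.

\emph{Step 3. Conclusion.} The function $\zeta-\ell$ vanishes on $\partial\Omega$. Since $\cK\sigma=-\Delta\sigma+\lambda\partial_x\psi$, formula \eqref{forms} gives
\[
\cK(\zeta-\ell)=-\curl\BF-2\dv\nabla\sigma-\dv\BG .
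\]
Proposition \ref{Kq} and \eqref{lower} yield $\|\nabla\Delta\psi\|_{L^q}\ls\|\BF\|_{L^q}$. Now $\Delta\Bv=(\partial_y,-\partial_x)\Delta\psi$ and $\Bv=0$ on $\partial\Omega$. The $W^{2,q}$ estimate for the Dirichlet Laplacian in the infinite strip passes to periodic strips with the same constant, by the cutoff argument above. This proves the estimate.

Existence for general $\BF$ follows by density. If $\Bv\in W^{2,q}$ solves the homogeneous problem, then $P_j\psi=0$ for all $j$, because $\cL_k^{-1}$ exists and is smooth in $k$. This proves uniqueness. \qed

\subsection{Estimates adapted to the nonlinear term}
A long wave can displace the whole core of the flow, so that $\psi\approx A(x)w$ away from the walls. The following norms treat such components separately.

For $\phi\in H^2\cap H_0^1(I)$ put
\[
\|\phi\|_{Z_j}=\|\phi'\|_{L^\infty}+\|(\phi/w)'\|_{L^1}+\delta_j^{\frac12}\|\phi''\|,\qquad \nu_j=\delta_j^{\frac12}+k_j .
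\]
Note that $\|\phi\|_{Z_j}\ls\|\phi\|_{H^2}$ and $|\phi/w|+|w(\phi/w)'|\ls\|\phi'\|_{L^\infty}$. Define $s_j(\psi)=\|\psi\|_{\cB(S_j)}$, $s_j^*(g)=\|g\|_{\cB(V_j^*)}$, and
\begin{align*}
n_j(\psi)&=(b_j/\delta_j)^{\frac12}\inf\big\{\|\nabla\psi_1\|_{\cB(L^2)}+\nu_j\|\psi_2\|_{\cB(Z_j)}:\ \psi=\psi_1+\psi_2\big\},\\
n_j^*(g)&=\delta_j^{-\frac12}\inf\big\{\|g_1\|_{\cB(E_j^*)}+b_j^{-\frac12}\nu_j\|\phi\|_{\cB(Z_j)}:\ g=g_1+w\phi''+2\phi\big\}.
\end{align*}
Here $\nabla=(ik_j,\partial_y)$, the functions $\psi_1,\psi_2,\phi$ vanish at $y=\pm1$, and we require $\phi=0$ if $k_j>4$. If $\psi$ or $g$ lies in the $j$-th block, we may assume that the pieces do too, after applying a cutoff in $k$. From \eqref{Ebasic} and \eqref{Fq},
\begin{equation}\label{force}
(s_j^*+n_j^*)(P_j\curl\BF)\ls\|\BF^j\|_{\cB(L^2)},\qquad n_j^*(P_j\curl\BF)\ls\delta_j^{\frac12-\frac1q}\|\BF\|_{\cB(L^q)} .
\end{equation}

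\begin{lemma}\label{conseq}
If $k_j>1$, one may take $\psi_2=0$ in $n_j$ at the cost of a constant. For all $j$,
\begin{gather}
\|\nabla\psi\|_{\cB(L^2)}\ls b_j^{-\frac12}(1+k_j)^{-\frac12}n_j(\psi),\qquad k_j\|\psi\|_{\cB(L^2)}\ls(\delta_j/b_j)^{\frac12}n_j(\psi),\label{c1}\\
\|\nabla\psi\|_{\cB(L^\infty)}\ls b_j^{-\frac12}\big(s_j(\psi)+n_j(\psi)\big).\label{c2}
\end{gather}
\end{lemma}

\begin{proof}
The first assertion and \eqref{c1} follow from $\|\nabla\psi_2\|\ls(1+k_j)\|\psi_2\|_{Z_j}$ and $\delta_j\le(1+k_j)^{-1}$.

For \eqref{c2}, take a nearly optimal decomposition, with $\psi_2=0$ if $k_j>1$. Then $\|\psi_2\|_{\cB(Z_j)}\ls b_j^{-1/2}n_j$, which settles $\psi_2$. Moreover
\[
\|\nabla\psi_1\|_{\cB(L^2)}\ls(\delta_j/b_j)^{\frac12}n_j,\qquad \|\nabla^2\psi_1\|_{\cB(L^2)}\ls\delta_js_j+(b_j\delta_j)^{-\frac12}n_j .
\]
Now use $\delta_j\le(b_j\delta_j)^{-1/2}$ and $\|f\|_{L^\infty}^2\ls\|f\|\,\|f\|_{H^1}$.
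\end{proof}

\begin{pro}\label{refined}
If $g$ lies in the $j$-th block and $\psi=\cL^{-1}g$, then
\[
n_j(\psi)\ls n_j^*(g),\qquad s_j(\psi)\ls s_j^*(g)+n_j^*(g).
\]
\end{pro}

\begin{proof}
We drop the index $j$ and the symbol $\cB$. Let $g=g_1+w\phi''+2\phi$ be a nearly optimal decomposition.

\emph{Step 1. The corrector.} Suppose that $\phi\ne0$, so that $k\le4$. If $j=0$ or $\lambda\le1$, then $b\approx\delta\approx1$ and $w\phi''+2\phi$ can be included in $g_1$. Otherwise put $\varphi=-(\lambda\partial_x)^{-1}\phi$ and $\theta=\varphi/w$. Then $\|\varphi\|_Z\ls b^{-1}\|\phi\|_Z$ and $w\phi''+2\phi=-\lambda\partial_x(w^2\theta')'$. By \eqref{forms},
\[
\cL(\psi-\chi\varphi)=g_1-\Delta^2(\chi\varphi)-\lambda\partial_x\big(w^2((1-\chi)\theta)'\big)'+\lambda w\chi\,\partial_x^3\varphi .
\]
We have
\[
\|\chi\varphi\|_Z\ls\|\varphi\|_Z,\qquad |w^2((1-\chi)\theta)'|\ls w\|\varphi\|_Z\mathbf 1_{\{w\le\delta\}} .
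\]
By \eqref{Ebasic}, the $E^*$ norms of the last three terms are bounded by constant multiples of
\[
\|w^{-\frac12}\nabla^2(\chi\varphi)\|\ls\delta^{-1}\|\varphi\|_Z,\qquad b\delta^2\|\varphi\|_Z,\qquad b^{\frac12}k\|\varphi\|_Z .
\]
Since $b\approx\delta^{-3}$, their sum is $O(b^{-1/2}\nu\|\phi\|_Z)$.

We now apply \eqref{blockE}. This is legitimate for $\phi$ smooth in $y$, and the resulting identity between symbols extends to all $\phi$ by continuity. In every case, with $\varphi=0$ if no corrector is needed, we obtain $\psi=w\sigma+\chi\varphi$ and
\begin{equation}\label{split}
\|\sigma\|_E+\|\sigma'(\cdot,\pm1)\|\ls\delta^{\frac12}n^*(g),\qquad n(\chi\varphi)\ls n^*(g).
\end{equation}

\emph{Step 2. The norm $n$.} We claim that $n(w\sigma)\ls\delta^{-1/2}\|\sigma\|_E$. If $k\ge1$, then $\|\nabla(w\sigma)\|\ls\|w\nabla\sigma\|$ by Lemma \ref{hardy}, and \eqref{Ebasic} applies.

If $k<1$, let $A=\sigma(x,0)$, $\psi_1=w(\sigma-A)$ and $\psi_2=Aw$. Lemma \ref{hardy} and \eqref{Ebasic} give
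\[
\|\nabla\psi_1\|+k|A|\ls\|w\nabla\sigma\|\le b^{-\frac12}\|\sigma\|_E,\qquad |A|\le\|\sigma'\|_{L^1}\ls(b\delta)^{-\frac12}\|\sigma\|_E .
\]
This proves the claim. With \eqref{split}, it gives $n(\psi)\ls n^*(g)$.

\emph{Step 3. The norm $s$.} The function $\omega=\Delta\psi$ solves $\cK\omega=-g-2\lambda\partial_x\psi$. By \eqref{c1},
\[
\|\lambda\partial_x\psi\|_{V^*}\ls b\|\psi/\mu\|\le b^{\frac12}\|w^{-\frac12}\psi\|\ls b^{\frac12}\|\psi'\|\ls n^*(g).
\]
Since $\chi\varphi$ vanishes near the walls, \eqref{trace} holds with the present $\sigma$. Put
\[
\ell=\sum_\pm\omega(x,\pm1)\big(1-\chi_0((1\mp y)/\delta)\big).
\]
By \eqref{split}, $\|\cK\ell\|_{V^*}\ls\|\ell\|_V\ls n^*(g)$. The result follows by applying \eqref{blockV} to $\omega-\ell$ and then to $\psi$.
\end{proof}

\section{The nonlinear problem}\label{sec4}

Let $\cT\BF$ denote the solution of \eqref{lin}. We have to solve $\Bv=\cT\BF-\cT(\Bv\cdot\nabla\Bv)$.

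\subsection{Decomposition of the nonlinear term}
Let $\Bz$ and $\Bv$ be divergence-free fields with zero flux that vanish on $\partial\Omega$. Let $\psi$ be the stream function of $\Bv$, and write $s_j=s_j(\psi^j)$, $n_j=n_j(\psi^j)$. Define $\Pi(\Bz,\Bv)=\sum_j(\BG_j+\BH_j)$, where
\begin{align*}
\BG_j&=(Q_{j+2}z_2)\,\partial_y\Bv^j+v_1^j\,\partial_xQ_{j+2}\Bz+v_2^j\,(\partial_yQ_{j-3}z_2)\Be_2,\\
\BH_j&=a\,\partial_x\Bv^j+v_2^j\,a'\Be_1,\qquad a=Q_{j-3}z_1 .
\end{align*}
The map $\Pi$ is bilinear and $\Pi(\Bv,\Bv)=\Bv\cdot\nabla\Bv$. Moreover, $P_l\BG_j=0$ for $l>j+4$, and $P_l\BH_j=0$ for $|l-j|>2$.

\begin{lemma}\label{Glem}
With $\varepsilon_j=b_j^{-1/2}\|\partial_xQ_{j+2}\Bz\|_{L^\infty(L^2)}$, one has $\|\BG_j\|_{\cB(L^2)}\ls\varepsilon_j(s_j+n_j)$.
\end{lemma}

\begin{proof}
Since $\partial_yz_2=-\partial_xz_1$, we have $|Q_{j+2}z_2|\ls\varepsilon_j(b_jw)^{1/2}\le\varepsilon_j\mu_j$. So the first term is $O(\varepsilon_js_j)$. In the other two terms, the factor containing $\Bz$ is $O(b_j^{1/2}\varepsilon_j)$ in $L^\infty(L^2)$, and \eqref{c2} applies to $\Bv^j$.
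\end{proof}

\begin{lemma}\label{Hlem}
In the definition of $\BH_j$, let $a$ be any function with spectrum in $|k|\le k_j/4$ that vanishes on $\partial\Omega$. Put
\[
A_j=\|a'\|_{L^\infty(\Omega)}+\mathbf 1_{\{k_j\le1\}}\|a\|_{L^\infty(Z_j)},\qquad B_j=(1+k_j)^{-\frac12}\|a''\|_{L^\infty(L^2)} .
\]
Then for $|l-j|\le2$,
\[
n_l^*(\curl\BH_j)\ls\Lambda^{-1}A_jn_j,\qquad s_l^*(\curl\BH_j)\ls\Lambda^{-1}(A_js_j+B_jn_j).
\]
\end{lemma}

\begin{proof}
The weights at $l$ and $j$ are comparable. We drop the index and the symbol $\cB$. With $\eta=\partial_x\psi^j$,
\[
-\curl\BH_j=(a\eta'-a'\eta)'+\partial_x(a\,\partial_x\eta)=a\eta''-a''\eta+\partial_x(a\,\partial_x\eta).
\]
Also $|a|+k^{-1}|\partial_xa|\ls Aw$, and $k/b=\Lambda^{-1}$.

\emph{Step 1. The norm $s^*$.} We use $\|g\|_{V^*}\le\|g/\mu\|$. Since $kw/\mu\le\Lambda^{-1}\mu$, the terms $a\eta''$ and $\partial_x(a\partial_x\eta)$ contribute $O(\Lambda^{-1}As)$. By \eqref{c1},
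\[
\|\eta/\mu\|_{L^\infty(I)}\ls b^{-\frac12}\|\eta'\|\ls\Lambda^{-1}(1+k)^{-\frac12}n .
\]
So $a''\eta$ contributes $O(\Lambda^{-1}Bn)$.

\emph{Step 2. The norm $n^*$.} By \eqref{Ebasic} and \eqref{c1},
\[
\|\partial_x(a\partial_x\eta)\|_{E^*}\ls Ak^2b^{-\frac12}\|\psi^j\|\ls\Lambda^{-1}A\delta^{\frac12}n .
\]
Write $\eta=\eta_1+\eta_2$ with $\|\nabla\eta_1\|+\nu\|\eta_2\|_Z\ls k(\delta/b)^{1/2}n$, where $\eta_2=0$ if $k>1$. By \eqref{Ebasic} and Hardy's inequality,
\[
\|(a\eta_1'-a'\eta_1)'\|_{E^*}\le b^{-\frac12}\|(a\eta_1'-a'\eta_1)/w\|\ls b^{-\frac12}A\|\eta_1'\|\ls\Lambda^{-1}A\delta^{\frac12}n .
\]

It remains to treat $\eta_2$ when $k_j\le1$. In this case $k_l\le4$. Put
\[
\alpha=a/w,\qquad \theta=\eta_2/w,\qquad \Theta=\int_0^y(\alpha\theta'-\alpha'\theta)\,dy,\qquad \phi=w\Theta .
\]
Then $w\phi''+2\phi=(w^2\Theta')'=(a\eta_2'-a'\eta_2)'$. Moreover,
\[
\|\Theta'\|_{L^1}+\|w\Theta'\|_{L^\infty}\ls\|a\|_Z\|\eta_2\|_Z,\qquad \phi''=\alpha\eta_2''-a''\theta-2\Theta .
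\]
Hence $\|\phi\|_Z\ls\|a\|_Z\|\eta_2\|_Z$, and $b^{-1/2}\nu\|\phi\|_Z\ls\Lambda^{-1}A\delta^{1/2}n$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
Assume first that $L\ge1$, and take $\cB=L^2(\T_{2\pi L})$. Define
\[
\|\Bv\|_\cX^2=\sum_j(s_j+n_j)^2,\qquad [\Bz]=\Lambda^{-1}\|\Bz\|_{H^2(\Omega)}+\Lambda^{-\frac12}\|\partial_x\Bz\|_{L^2(\Omega)} .
\]
Note that $\|\partial_x\Bz\|_{L^2}=\|\nabla z_2\|_{L^2}\approx\|z_2\|_{H^1}$.

\emph{Step 1. Linear bounds.} By \eqref{c1}, $\|\partial_x\Bv^j\|_{L^2}\ls\Lambda^{-1/2}n_j$. Also $\|\Bv^j\|_{H^2}\ls s_j$. These bounds, Proposition \ref{refined} and \eqref{force} give
\begin{equation}\label{linX}
[\Bv]\ls\Lambda^{-1}\|\Bv\|_\cX,\qquad \|\cT\BF\|_\cX\ls\|\BF\|_{L^2}.
\end{equation}

\emph{Step 2. The bilinear bound.} We claim that
\begin{equation}\label{bil}
\|\cT\Pi(\Bz,\Bv)\|_\cX\ls[\Bz]\,\|\Bv\|_\cX .
\end{equation}
Since $\partial_x\Bz$ has no zero mode, Bernstein's inequality gives
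\[
\varepsilon_j\ls\Lambda^{-\frac12}\sum_{i\le j+2}2^{(i-j)/2}\|\partial_x\Bz^i\|_{L^2}.
\]
So $\sum_j\varepsilon_j^2\ls[\Bz]^2$. By Lemma \ref{Glem}, $\sum_j\|\BG_j\|_{L^2}\ls[\Bz]\|\Bv\|_\cX$, and \eqref{linX} applies.

For $\BH_j$, let $J$ be the least index with $k_J\ge\Lambda^{1/2}$. Split $a=a^\flat+a^\sharp$, where $a^\flat=Q_{\min\{j-3,J\}}z_1$. For every $i$,
\begin{equation}\label{lowB}
\|Q_i\Bz\|_{L^\infty(H^2)}\ls(1+k_i)^{\frac12}\Lambda[\Bz].
\end{equation}
For $1<k_i\le k_J$, the inequality $\|f'\|_{L^\infty}\ls\|f\|^{1/4}\|f''\|^{3/4}$ on $H^2\cap H^1_0(I)$ gives
\[
\|\partial_y\Bz^i\|_{L^\infty}\ls k_i^{\frac12}\big(k_i^{-1}\Lambda^{\frac12}[\Bz]\big)^{\frac14}\big(\Lambda[\Bz]\big)^{\frac34}=k_i^{\frac14}\Lambda^{\frac78}[\Bz].
\]
The sum over these $i$ is $O(\Lambda[\Bz])$. Together with \eqref{lowB}, this shows that $A_j+B_j\ls\Lambda[\Bz]$ for $a^\flat$. By Lemma \ref{Hlem}, $a^\flat$ contributes $O([\Bz](s_j+n_j))$ to $s_l^*+n_l^*$.

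If $a^\sharp\ne0$, then $k_j\ge\Lambda^{1/2}$. For $i>J$ we have $\|\Bz^i\|_{L^\infty}\ls k_i^{-1}\|\Bz\|_{H^2}$ and $\|\partial_y\Bz^i\|_{L^\infty(L^2)}\ls k_i^{-1/2}\|\Bz\|_{H^2}$. Summing,
\[
\|a^\sharp\|_{L^\infty}\ls\Lambda^{\frac12}[\Bz],\qquad \|\partial_ya^\sharp\|_{L^\infty(L^2)}\ls\Lambda^{\frac34}[\Bz].
\]
On the other hand, $\|\partial_x\Bv^j\|_{L^2}\ls k_j^{-1}s_j$ and $\|\Bv^j\|_{L^2(L^\infty)}\ls k_j^{-3/2}s_j$. So the part of $\BH_j$ containing $a^\sharp$ is $O([\Bz]s_j)$ in $L^2$, and \eqref{force} applies.

Each $\BH_j$ meets at most five blocks. Hence Proposition \ref{refined} gives \eqref{bil}.

\emph{Step 3. Existence and uniqueness.} By \eqref{linX} and \eqref{bil}, the map $\Bv\mapsto\cT\BF-\cT\Pi(\Bv,\Bv)$ is a contraction on a ball of $\cX$ of radius $c\Lambda$, provided that $c$ and then $c_0$ are small. Its fixed point satisfies $\|\Bv\|_\cX\ls\|\BF\|_{L^2}$. By \eqref{linX}, this gives the stated estimate.

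Now let $\tilde\Bv=\tilde\Bu-\BU$ be any solution satisfying \eqref{class}. Since $\tilde\Bv\in H^2$, we have $\tilde\Bv\cdot\nabla\tilde\Bv\in L^2$, and so $\|\tilde\Bv\|_\cX<\infty$. Also $[\tilde\Bv]\ls c_1$, so \eqref{bil} gives
\[
\|\tilde\Bv\|_\cX\le C\|\BF\|_{L^2}+Cc_1\|\tilde\Bv\|_\cX .
\]
Fix $c_1$ with $Cc_1\le\frac12$, and then decrease $c_0$. Then $\tilde\Bv$ lies in the ball above, so $\tilde\Bv=\Bv$. For small $c_0$, the solution $\Bv$ itself satisfies \eqref{class}.

\emph{Step 4. The case $L<1$.} As in \cite{SWX2}, choose an integer $M$ with $1\le ML<2$ and regard $\BF$ as $2\pi ML$-periodic. This multiplies all norms by $\sqrt M\approx L^{-1/2}$. By uniqueness, the resulting solution is $2\pi L$-periodic. The theorem follows after adjusting $c_0$ and $c_1$. \qed

\subsection{Proof of Theorem \ref{thm3}}
Since $L^q_{\rm ul}\subset L^4_{\rm ul}$ for $q>4$, we may assume that $2<q\le4$, and set $\cX_q=\cX_4$ otherwise. Take $\cB=L^q_{\rm ul}(\R)$ and $\gamma=\frac12-\frac1q$, and define
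\begin{equation}\label{Xq}
\|\Bv\|_{\cX_q}=\sup_j\big(s_j+\delta_j^{-\gamma}n_j\big).
\end{equation}
Bernstein's inequality and interpolation in $y$ give
\begin{equation}\label{Lip}
\|\Bv^j\|_{W^{1,\infty}}\ls(1+k_j)^{\frac1q}\delta_j^{\frac12}s_j\le\delta_j^\gamma s_j .
\end{equation}
Hence $\|\Bv\|_{W^{1,\infty}}\ls\|\Bv\|_{\cX_q}$. We define $\cT$ block by block. Proposition \ref{refined} and \eqref{force} give $\|\cT\BF\|_{\cX_q}\ls\|\BF\|_{L^q_{\rm ul}}$.

Let $\|\Bz\|_{\cX_q}=\|\Bv\|_{\cX_q}=1$. By \eqref{c1}, $\|\partial_x\Bz^i\|_{L^\infty(L^2)}\ls\Lambda^{-1}b_i^{1/2}\delta_i^\gamma$. Since $\gamma<\frac12$, \eqref{geom} gives $\varepsilon_j\ls\Lambda^{-1}\delta_j^\gamma$. By Lemma \ref{Glem},
\[
\Big\|P_l\sum_j\BG_j\Big\|_{\cB(L^2)}\ls\Lambda^{-1}\sum_{j\ge l-4}\delta_j^\gamma\ls\Lambda^{-1}\delta_l^\gamma .
\]

Next, \eqref{Lip} gives $\|a'\|_{L^\infty}\ls1$, and Bernstein's inequality gives $B_j\ls1+j$. If $k_i\le1$, then $f=z_1^i$ satisfies $\|f''\|\ls1$ and $\|f'\|\ls\delta_i$ for every $x$. By Lemma \ref{hardy},
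\[
\|(f/w)'\|_{L^1}\ls\delta_i^{-\frac12}\|(w+\delta_i)(f/w)'\|\ls\delta_i^{\frac12}.
\]
Therefore $A_j\ls1+\delta_j^{1/2}(1+j)\ls1$. Also $B_jn_j\ls(1+j)\delta_j^\gamma\ls1$. Lemma \ref{Hlem} gives, for $|l-j|\le2$,
\[
s_l^*(\curl\BH_j)+\delta_l^{-\gamma}n_l^*(\curl\BH_j)\ls\Lambda^{-1}.
\]

By \eqref{force} and Proposition \ref{refined}, we conclude that
\[
\|\cT\Pi(\Bz,\Bv)\|_{\cX_q}\ls\Lambda^{-1}\|\Bz\|_{\cX_q}\|\Bv\|_{\cX_q}.
\]
The contraction principle gives existence, uniqueness and the estimate. The norm \eqref{Xq} is translation invariant, so periodicity follows from uniqueness. \qed

\section{Non-uniqueness above the threshold}\label{sec5}

We use two known results.

The first is the linear instability of plane Poiseuille flow. There are $\alpha>0$, $\mathrm{Re}>0$, a number $c$ with $\operatorname{Im}c>0$, and $0\ne\varphi\in H^2_0(I)$ such that
\begin{equation}\label{OS}
\Delta_\alpha^2\varphi=i\alpha\,\mathrm{Re}\,\big[(w-c)\Delta_\alpha\varphi+2\varphi\big].
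\end{equation}
See \cite{GGN}, or the computer-assisted proofs in \cite{WPN,BLMTW}.

The second is the operator Rouch\'e theorem \cite{GS}. Consider an analytic family of compact perturbations of the identity that is invertible on a closed contour. The number of points inside the contour where it is singular, counted with multiplicity, is stable under perturbations that are small in norm on the contour.

The idea is to use the force to stop the flow in a thin layer, and to place a steady neutral wave in that layer. The fast stream above it acts as a second wall.

\begin{proof}[Proof of Theorem \ref{thm4}]
In this proof, constants may depend on $L$.

\emph{Step 1. Setting.} Fix $k\in L^{-1}\mathbb Z$ with $k\ge\max\{6,2\alpha\}$. Put $y_0=-1+2\alpha/k\le0$ and $J=(-1,y_0)$. Rescaling \eqref{OS} to $J$ gives a real polynomial $W_0$ and a number $c_*$, with $\operatorname{Im}c_*>0$, such that
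\begin{equation}\label{OSW}
\Delta_k^2\psi-ik(W\Delta_k\psi-W''\psi)=0
\end{equation}
has a nonzero solution in $H^2_0(J)$ for $W=W_0-c_*$.

Equip $H=H^2_0(I)$ with the inner product $(\psi,\tau)_H=\langle\Delta_k\psi,\Delta_k\tau\rangle$. For $W\in L^2(I)$ define $R_W:H\to H$ by
\[
(R_W\psi,\tau)_H=\int_IW\big(2\psi'\bar\tau'+\psi\bar\tau''+k^2\psi\bar\tau\big)\,dy .
\]
The operator $R_W$ is compact, and $\|R_W\|\le C\|W\|$. Equation \eqref{OSW} on $I$ reads $(1+ikR_W)\psi=0$. If $W$ is real and of class $W^{2,\infty}$, then
\begin{equation}\label{Rform}
(R_W\psi,\psi)_H=\int_IW|\nabla\psi|^2+\tfrac12W''|\psi|^2\,dy+i\operatorname{Im}\int_IW'\psi'\bar\psi\,dy .
\end{equation}

\emph{Step 2. The fast stream.} Let $\beta=(y-y_0)(1-y)$. Put $W_1=\beta^2$ on $(y_0,1)$ and $W_1=0$ on $J$, so that $W_1\in W^{2,\infty}(I)$. On $(y_0,1)$,
\[
k^2W_1+\tfrac12W_1''=k^2\beta^2-6\beta+(1-y_0)^2\ge\tfrac34,\qquad |W_1'|\le4W_1^{\frac12}.
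\]
By \eqref{Rform}, the number $r=(R_{W_1}\psi,\psi)_H$ satisfies $\operatorname{Re}r\ge\frac34\int_{y_0}^1|\psi|^2$ and $|\operatorname{Im}r|\le3\operatorname{Re}r$. For $M\ge0$, the operator $T_M=1+ikMR_{W_1}$ therefore satisfies
\begin{equation}\label{coer}
\operatorname{Re}\big[(1-4i)(T_M\psi,\psi)_H\big]\ge\|\psi\|_H^2+\tfrac34kM\int_{y_0}^1|\psi|^2\,dy .
\end{equation}

Let $\mathbb P$ be the orthogonal projection onto $H^2_0(J)\subset H$. Then $\mathbb PR_{W_1}=R_{W_1}\mathbb P=0$. We claim that $T_M^{-1}\to\mathbb P$ strongly as $M\to\infty$.

For $f\in H$, \eqref{coer} shows that $T_M^{-1}f$ is bounded and that its weak limit points lie in $H_0^2(J)$. Since $\mathbb PT_M^{-1}f=\mathbb Pf$, the difference $e_M=T_M^{-1}f-\mathbb Pf$ tends weakly to $0$. Moreover $T_Me_M=f-\mathbb Pf$, so
\[
\|e_M\|_H^2\le\sqrt{17}\,|(f-\mathbb Pf,e_M)_H|\to0 .
\]
This proves the claim. Consequently $T_M^{-1}R_W\to\mathbb PR_W$ in norm, uniformly for $W$ in compact subsets of $L^2(I)$.

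\emph{Step 3. A steady neutral mode.} For $0\le t\le1$ and $c\in\mathbb C$ let
\[
N_\infty(t,c)=1+ik\,\mathbb PR_{\mathbf 1_J(tW_0-c)} .
\]
This operator is singular exactly when \eqref{OSW} with $W=tW_0-c$ has a nonzero solution $\psi\in H^2_0(J)$. In that case, \eqref{Rform} on $J$ gives
\[
\big|\,\|\psi\|_H^2-ikc\|\nabla\psi\|^2\big|\le Ct\|\nabla\psi\|^2 .
\]
If $\operatorname{Im}c\ge0$, this forces $t>0$ and $|c|\le C$. Hence there is a half-disc $\mathcal D=\{|c|<C_1,\ \operatorname{Im}c>0\}$ containing $c_*$ with the following properties:
\begin{enumerate}
\item[(i)] $N_\infty(0,c)$ is invertible for all $c\in\overline{\mathcal D}$;
\item[(ii)] $N_\infty(t,c)$ is invertible for all $t$ and all $c$ on the semicircle;
\item[(iii)] $N_\infty(1,c)$ is singular for some $c\in\mathcal D$.
\end{enumerate}

For a real function $\xi\in C_c^\infty(J)$ put
\[
\widetilde W_{t,c}=\xi(tW_0-c)-\frac{\int\xi(tW_0-c)}{\int W_1}\,W_1,\qquad N_M(t,c)=1+ikT_M^{-1}R_{\widetilde W_{t,c}} .
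\]
Choose $\xi$ close to $\mathbf 1_J$ in $L^2$, and then $M_0$ large. By Step 2, $N_M$ is uniformly close to $N_\infty$ on $[0,1]\times\overline{\mathcal D}$ for all $M\ge M_0$. So $N_M$ also satisfies (i)--(iii). For (iii), apply Rouch\'e's theorem on a small circle about $c_*$, which is an isolated singular point by the analytic Fredholm theorem.

Suppose that $N_M(t,c)$ were invertible for all $t\in[0,1]$ and all real $c\in[-C_1,C_1]$. By (ii), the number of singular points in $\mathcal D$ would then be independent of $t$. This contradicts (i) and (iii). So $N_M(t,c)$ is singular for some $t\in[0,1]$ and some real $c\in[-C_1,C_1]$.

Take $M=\Phi/\int W_1$, which is at least $M_0$ for large $\Phi$, and put $W=MW_1+\widetilde W_{t,c}$. The profile $W$ is real and satisfies
\[
W(\pm1)=0,\qquad \int_IW\,dy=\Phi,\qquad \|W\|_{W^{2,\infty}}\le C\Phi .
\]
Since $1+ikR_W=T_MN_M(t,c)$, equation \eqref{OSW} has a solution $0\ne\psi\in H^2_0(I)$. By the equation, $\psi\in W^{4,\infty}(I)$.

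\emph{Step 4. Two solutions.} The field $\Bz=(\partial_y,-\partial_x)\operatorname{Re}(\psi e^{ikx})$ is nonzero and has zero flux. With a suitable pressure $\pi$, it solves the homogeneous system linearized at $W\Be_1$. Hence both fields
\[
\Bu^\pm=W\Be_1\pm\epsilon\Bz,\qquad p^\pm=\pm\epsilon\pi,
\]
solve \eqref{NS}--\eqref{BC} with the same force $\BF=-W''\Be_1+\epsilon^2\Bz\cdot\nabla\Bz$.

Finally, $W\Be_1-\BU=\cT(-W''\Be_1)$ has $\cX_q$ norm at most $C_q\|W''\|_{L^\infty}$, and $\|\Bz\|_{\cX_q}<\infty$. All the stated bounds hold when $\epsilon>0$ is small enough.
\end{proof}

\appendix
\section{Some elementary lemmas}\label{app}

\begin{lemma}\label{hardy}
For $f\in H^1_0(I)$ one has $|f|\ls w^{1/2}\|f'\|$ and $\|f/w\|+\|w(f/w)'\|\ls\|f'\|$. For $n=1,2$, division by $w$ is bounded from $H^{n+1}\cap H^1_0$ to $H^n$. For $f\in H^1(I)$ one has $\|f-f(0)\|\ls\|wf'\|$, and for $t\ge1$,
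\begin{align}
t\|f\|^2&\le\frac12\int_Iw|f'|^2\,dy+2t^2\int_Iw|f|^2\,dy,\label{A1}\\
t\|f\|^2&\le\int_Iw|f'|^2\,dy+4t^3\int_Iw^2|f|^2\,dy.\label{A2}
\end{align}
\end{lemma}

\begin{proof}
The assertions before \eqref{A1} are standard forms of Hardy's inequality. Integrating $(yw|f|^2)'$ over $I$ and using $(yw)'=3w-2$ gives
\[
\|f\|^2\le\frac32\int_Iw|f|^2\,dy+\int_Iw|f||f'|\,dy .
\]
Young's inequality yields \eqref{A1}. Then \eqref{A2} follows from $2t^2w\le\frac t2+2t^3w^2$.
\end{proof}

\begin{lemma}\label{weight}
Let $1<p<\infty$, $0<\delta\le1$ and $\rho=\min\{w/\delta,\delta/w\}^{1/(2pp')}$. If
\[
\int_Iw|f'|^2+\delta^{-2}(w+\delta)|f|^2\,dy\le1,
\]
then $\|f/\rho\|_{L^p(I)}\le C_p\delta^{1/p}$.
\end{lemma}

\begin{proof}
On each half of $I$ use the variable $t=(1-|y|)/\delta\in(0,1/\delta)$. The hypothesis gives $\int t|f_t|^2+(1+t)|f|^2\,dt\le C$. For $t\le1$ this implies $|f|^2\le C(1+|\log t|)$.

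For $1\le T\le1/\delta$, both $\int_{T/2}^T|f|^2\,dt$ and $\sup_{[T/2,T]}|f|^2$ are at most $C/T$. Hence $\int_{T/2}^T|f|^p\,dt\le C_pT^{-\min\{1,p-1\}}$.

Since $\rho^{-p}\approx\max\{t,1/t\}^{1/(2p')}$ and $\frac1{2p'}<\min\{1,p-1\}$, summing over dyadic $T$ gives $\int|f/\rho|^p\,dt\le C_p$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Amick} C. J. Amick, Steady solutions of the Navier--Stokes equations in unbounded channels and pipes, {\em Ann. Scuola Norm. Sup. Pisa Cl. Sci.}, {\bf 4} (1977), 473--513.

\bibitem{Bony} J.-M. Bony, Calcul symbolique et propagation des singularit\'es pour les \'equations aux d\'eriv\'ees partielles non lin\'eaires, {\em Ann. Sci. \'Ecole Norm. Sup.}, {\bf 14} (1981), 209--246.

\bibitem{BLMTW} B. M. Brown, M. Langer, M. Marletta, C. Tretter and M. Wagenhofer, Eigenvalue enclosures and exclosures for non-self-adjoint problems in hydrodynamics, {\em LMS J. Comput. Math.}, {\bf 13} (2010), 65--81.

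\bibitem{Galdi} G. P. Galdi, {\em An Introduction to the Mathematical Theory of the Navier--Stokes Equations: Steady-State Problems}, Springer, New York, 2011.

\bibitem{GGKRS} G. P. Galdi, F. Gazzola, M. V. Korobkov, X. Ren and G. Sperone, On the uniqueness and structural stability of Couette--Poiseuille flow in a channel for arbitrary values of the flux, arXiv:2602.16460.

\bibitem{GS} I. C. Gohberg and E. I. Sigal, An operator generalization of the logarithmic residue theorem and the theorem of Rouch\'e, {\em Math. USSR-Sb.}, {\bf 13} (1971), 603--625.

\bibitem{GGN} E. Grenier, Y. Guo and T. Nguyen, Spectral instability of general symmetric shear flows in a two-dimensional channel, {\em Adv. Math.}, {\bf 292} (2016), 52--110.

\bibitem{GI} Y. Guo and S. Iyer, Validity of steady Prandtl layer expansions, {\em Comm. Pure Appl. Math.}, {\bf 76} (2023), 3150--3232.

\bibitem{HM} S. P. Hastings and J. B. McLeod, {\em Classical Methods in Ordinary Differential Equations}, American Mathematical Society, Providence, 2012.

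\bibitem{LS} O. A. Ladyzhenskaya and V. A. Solonnikov, Determination of solutions of boundary value problems for stationary Stokes and Navier--Stokes equations having an unbounded Dirichlet integral, {\em Zap. Nauchn. Sem. LOMI}, {\bf 96} (1980), 117--160.

\bibitem{R1} P. J. Rabier, Invertibility of the Poiseuille linearization for stationary two-dimensional channel flows: symmetric case, {\em J. Math. Fluid Mech.}, {\bf 4} (2002), 327--350.

\bibitem{R2} P. J. Rabier, Invertibility of the Poiseuille linearization for stationary two-dimensional channel flows: nonsymmetric case, {\em J. Math. Fluid Mech.}, {\bf 4} (2002), 351--373.

\bibitem{SWX1} K. Sha, Y. Wang and C. Xie, Uniform structural stability and uniqueness of Poiseuille flows in a two dimensional periodic strip, arXiv:2011.07467.

\bibitem{SWX2} K. Sha, Y. Wang and C. Xie, Uniqueness and uniform structural stability of Poiseuille flows with large fluxes in two-dimensional strips, arXiv:2305.14853.

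\bibitem{WPN} Y. Watanabe, M. Plum and M. T. Nakao, A computer-assisted instability proof for the Orr--Sommerfeld problem with Poiseuille flow, {\em Z. Angew. Math. Mech.}, {\bf 89} (2009), 5--18.

\bibitem{Weis} L. Weis, Operator-valued Fourier multiplier theorems and maximal $L_p$-regularity, {\em Math. Ann.}, {\bf 319} (2001), 735--758.

\bibitem{Y} V. I. Yudovich, An example of loss of stability and generation of secondary flow in a closed vessel, {\em Mat. Sb.}, {\bf 74} (1967).

\end{thebibliography}
\end{document}
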